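\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Selberg's central limit theorem along arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every separated sequence $(a_n)$ and almost every $h$, we prove that the values $\log\zeta(\frac12+\ii ha_n)$, $n\le N$, are asymptotically Gaussian as $N$ runs through a set of logarithmic density one. No restriction on $N$ is needed for polynomials, primes or rapidly growing sequences, and for arithmetic progressions the exceptional $h$ have Hausdorff dimension zero. We also prove Voronin's universality theorem along almost every dilate of every separated sequence.
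\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel46,Sel89} discovered that, when $t$ is drawn uniformly from $[T,2T]$, the law of
\[
\frac{\log\zeta(\frac12+\ii t)}{\sqrt{\frac12\log\log T}}
\]
tends to the Gaussian measure $\G$ on $\C$ with density $(2\pi)^{-1}e^{-|z|^2/2}$. The logarithm is defined by continuation along horizontal lines from the right. We give it the value $0$ when $t$ is the ordinate of a zero.

Call a sequence $(a_n)$ of positive numbers \emph{separated} if $\inf_n(a_{n+1}-a_n)>0$. For $h>0$ put
\[
Z(a,h):=\frac{\log\zeta(\frac12+\ii ha)}{\sqrt{\frac12\log\log a}},
\qquad
\mu_{N,h}:=\frac1N\sum_{n\le N}\delta_{Z(a_n,h)},
\]
with $Z(a,h)=0$ for $a<3$. By the metric theorem of Weyl \cite{Weyl}, the sequence $(ha_n)$ is equidistributed modulo one for almost every $h$. We ask whether it also reproduces the distribution of the zeta function.

\begin{thm}\label{thm:main}
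Let $(a_n)$ be any separated sequence. For almost every $h>0$ there is a set of integers $\mathcal N_h$, of logarithmic density one, such that $\mu_{N,h}\to\G$ weakly as $N\to\infty$ in $\mathcal N_h$.
\end{thm}

By partial summation it follows that, for almost every $h$,
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{\substack{n\le N\\ Z(a_n,h)\in\Gamma}}\frac1n=\G(\Gamma)
\]
for all Borel sets $\Gamma$ with $\G(\partial\Gamma)=0$. For the most familiar sequences we can say more.

\begin{thm}\label{thm:regular}
Let $(a_n)$ be separated. In each of the following cases $\mu_{N,h}\to\G$ as $N\to\infty$ through all integers.
\begin{enumerate}
\item[(i)] $\log\log a_n\ge(\log n)^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$, and $h$ lies outside a null set.
\item[(ii)] $a_n$ is a polynomial in $n$, or $n^c$ with $c\ge1$, or the $n$th prime, and $h$ lies outside a null set.
\item[(iii)] $a_n=n$, and $h$ lies outside a set of Hausdorff dimension zero.
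\end{enumerate}
\end{thm}

To the right of the critical line no value of $N$ has to be excluded, whatever the sequence. This gives the following form of Voronin's theorem \cite{Vor}.

\begin{thm}\label{thm:universal}
Let $(a_n)$ be any separated sequence. For almost every $h>0$ the following holds. Let $K$ be a compact subset of the strip $\frac12<\Re s<1$ with connected complement, and let $g$ be continuous and zero-free on $K$ and holomorphic in its interior. Then for every $\varepsilon>0$,
\[
\liminf_{N\to\infty}\frac1N\#\Big\{n\le N:\ \max_{s\in K}|\zeta(s+\ii ha_n)-g(s)|<\varepsilon\Big\}>0 .
\]
\end{thm}

All three theorems are unconditional. Section~2 places them among earlier results. Section~3 proves Theorem~\ref{thm:main} by showing that the samples at any two heights decorrelate. The other two theorems are proved in Sections~4 and~5.

\begin{rem}
We obtain nothing for a prescribed $h$, such as $h=1$. Nor do we know whether $\mathcal N_h$ can be taken to contain every integer for a general sequence.
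\end{rem}

\section{Some remarks on sampling the zeta function}

\subsection{Discrete value distribution}
Discrete theorems in the strip $\frac12<\Re s<1$ go back to Reich \cite{Reich}, who proved universality along every arithmetic progression. Pa\'nkowski \cite{Pan} treated shifts of the shape $n^a(\log n)^b$. For a continuous parameter, exponential and other general shifts are studied in \cite{And} and \cite{Nak}. These results need the shifts to be regular. Theorem~\ref{thm:universal} needs no regularity, at the price of a null set of dilations.

Much less is known on the critical line. After work of Putnam \cite{Put} and of Martin and Ng \cite{MN}, Li and Radziwi\l\l\ \cite{LR} showed that $\zeta$ is non-zero at a proportion at least one third of the points of any vertical progression. A central limit theorem along a given progression would raise this proportion to one, so the exceptional set in Theorem~\ref{thm:regular}(iii) cannot be removed without solving that problem. We know of no earlier central limit theorem for $\log\zeta(\frac12+\ii hn)$, for any $h$.

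Such theorems are not formal consequences of equidistribution. Marstrand \cite{Mar} showed that the averages of a bounded measurable periodic function along $hn$ can fail to converge to its mean for almost every $h$.

\subsection{Independence at different heights}
Hughes, Nikeghbali and Yor \cite{HNY} proved that the variables $Z(e^{N^{\lambda}},h)$, for finitely many distinct $\lambda$ and uniform $h\in[1,2]$, are asymptotically independent. Bourgade \cite{Bou} described the correlations between heights at a bounded distance. In Lemma~\ref{lem:cov} we follow \cite{HNY} in expanding prime sums at different heights and separating diagonal from off-diagonal terms. There, the heights are so far apart that all off-diagonal terms oscillate rapidly. Here the ratio of the heights is arbitrary, and some off-diagonal terms may not oscillate at all. We count them as lattice points near a convex curve, by an argument of Jarn\'{\i}k \cite{Jar}.

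The set $\mathcal N_h$ has a different origin. It comes from the heights $t\asymp T$ at which $\log\zeta$ is badly approximated by a prime sum. We bound their proportion by any negative power of $\log\log T$, and this is not summable over dyadic $T$.

\section{Proof of Theorem~\ref{thm:main}}

Replacing $a_n$ by $2^ka_n$, $k\in\mathbb Z$, changes the normalisation of $Z$ by a factor tending to $1$. In all three theorems we may therefore assume that $h\in[1,2]$. Note that $a_n\gg n$.

We work with the characteristic functions $\hat\mu(\xi)=\int e^{\ii\Re(\bar\xi z)}\,\dd\mu(z)$, $\xi\in\C$.

\begin{lem}\label{lem:cf}
For a probability measure $\mu$ on $\C$ let
\[
d(\mu)=\int_\C\big|\hat\mu(\xi)-e^{-|\xi|^2/2}\big|\,e^{-|\xi|^2}\,\dd\xi .
\]
If $d(\mu_N)\to0$, then $\mu_N\to\G$ weakly.
\end{lem}

\begin{proof}
The functions $\hat\mu_N$ are bounded by $1$ and tend to $\hat\G$ in $L^1_{\mathrm{loc}}$. By Fourier inversion, $\int f\,\dd\mu_N\to\int f\,\dd\G$ for every Schwartz function $f$. Since $\G$ is a probability measure, this suffices.
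\end{proof}

The theorem reduces to the following statement. From now on implied constants may depend on $\xi$, on the sequence, and on fixed exponents.

\begin{prop}\label{prop:main}
Fix $\xi\in\C$. There are functions $E_a\ge0$ on $[1,2]$, equal to zero for small $a$, such that
\begin{equation}\label{eq:E}
\int_1^2E_a(h)\,\dd h\ll(\log\log a)^{-A}\qquad\text{for every }A>0,
\end{equation}
and such that, for almost every $h\in[1,2]$, as $N\to\infty$,
\[
\big|\hat\mu_{N,h}(\xi)-e^{-|\xi|^2/2}\big|\le o(1)+\overline E_N(h),
\qquad \overline E_N:=\frac1N\sum_{n\le N}E_{a_n}.
\]
\end{prop}

Indeed, \eqref{eq:E} gives $\int_1^2\overline E_N\,\dd h\ll(\log\log N)^{-2}$. Hence $\sum_{N\ge3}\overline E_N(h)/(N\log N)$ converges for almost every $h$. By Kronecker's lemma, for each $\xi$ and almost every $h$,
\[
\frac1{\log M}\sum_{N\le M}\frac1N\big|\hat\mu_{N,h}(\xi)-e^{-|\xi|^2/2}\big|\longrightarrow0 .
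\]
By Fubini's theorem and dominated convergence, the sequence $d(\mu_{N,h})$ has logarithmic mean zero for almost every $h$. A non-negative sequence with logarithmic mean zero tends to zero along a set of logarithmic density one. Lemma~\ref{lem:cf} now gives Theorem~\ref{thm:main}.

To prove the proposition we use Selberg's approximation of $\log\zeta$; see \cite{Sel46,Sel89} and Tsang \cite{Tsang}.

\begin{thm}[Selberg]\label{thm:selberg}
For every fixed positive integer $k$,
\[
\frac1T\int_T^{2T}\Big|\log\zeta(\tfrac12+\ii t)-\sum_{p\le T^{1/(2k)}}p^{-1/2-\ii t}\Big|^{2k}\dd t\ll1 .
\]
\end{thm}

We group the primes into widely separated blocks
\[
\mathcal B_j=\big\{p:\ j^2+\sqrt j<\log\log p\le(j+1)^2\big\}.
\]
Let $a$ be large, write $L=\log\log a$, and let $J_a$ be the set of integers $j$ with $L^{1/4}\le j\le L^{1/2}-2$. By Mertens' theorem, the numbers $v_j=\sum_{p\in\mathcal B_j}1/p$ satisfy
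\begin{equation}\label{eq:v}
v_j=2j+O(\sqrt j),\qquad \sum_{j\in J_a}v_j=L+O(L^{3/4}).
\end{equation}
For $j\in J_a$ put
\[
P_j=\sum_{p\in\mathcal B_j}p^{-1/2-\ii ah},\qquad
Y_j=\frac{\Re(\bar\xi P_j)}{\sqrt{L/2}} .
\]
Following Salem and Zygmund \cite{SZ}, we replace $\exp(\ii\sum Y_j)$ by a multiple of
\[
U_a(h)=\prod_{j\in J_a}(1+\ii Y_j)=1+\sum_{\rho\in\mathcal R_a}c_a(\rho)\,\rho^{-\ii ah}.
\]
Here $\mathcal R_a$ consists of the non-empty products of factors $p^{\pm1}$, with at most one prime from each block $\mathcal B_j$, $j\in J_a$. For small $a$ we put $U_a=1$.

For a fraction $\rho=m/n$ in lowest terms write $H(\rho)=mn$. There are at most $X^2$ fractions with $H(\rho)\le X$, and
\begin{equation}\label{eq:spacing}
|\log\rho-\log\rho'|\ge\frac1{H(\rho)H(\rho')}\qquad(\rho\ne\rho').
\end{equation}
For large $a$ the coefficients satisfy
\begin{equation}\label{eq:coef}
|c_a(\rho)|\le H(\rho)^{-1/2},\qquad
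1+\sum_{\rho}|c_a(\rho)|^2=\prod_{j\in J_a}\Big(1+\frac{|\xi|^2v_j}{L}\Big)\ll1 .
\end{equation}

Each $\rho\in\mathcal R_a$ is dominated by its largest prime $p$. If $p\in\mathcal B_j$ and $\rho=p^{\pm1}r$, then
\[
\log H(r)\le\sum_{l<j}e^{(l+1)^2}\le2e^{j^2}\le2e^{-\sqrt j}\log p .
\]
Also $\sqrt L\le\log\log p\le L-\sqrt L$. So for any fixed $\kappa>0$ and all large $a$,
\begin{equation}\label{eq:shape}
H(r)\le p^{\kappa},\qquad \exp\exp\sqrt{L}\le p\le a^{\kappa}.
\end{equation}

Fix a smooth function $w\ge0$ of compact support with $w\ge1$ on $[1,2]$. Its Fourier transform satisfies $\hat w(x)\ll(1+|x|)^{-2}$. By \eqref{eq:spacing}--\eqref{eq:shape}, the sum $U_a$ has $a^{o(1)}$ terms whose frequencies are $a^{1-o(1)}$ apart, and
\begin{equation}\label{eq:L2}
\int|U_a|^2\,w\,\dd h\ll1 .
\end{equation}

\begin{lem}\label{lem:approx}
There are functions $E_a\ge0$ satisfying \eqref{eq:E} such that, for large $a$ and $h\in[1,2]$,
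\[
\Big|e^{\ii\Re(\bar\xi Z(a,h))}-e^{-|\xi|^2/2}U_a(h)\Big|\le E_a(h)+O(L^{-1/10}).
\]
\end{lem}

\begin{proof}
Let $\mathcal E_a$ be the set of $h\in[1,2]$ at which one of the inequalities
\begin{gather}
\Big|\log\zeta(\tfrac12+\ii ah)-\sum_{j\in J_a}P_j\Big|\le L^{2/5},\label{eq:g1}\\
\max_{j\in J_a}|P_j|\le L^{1/3},\qquad
\Big|\sum_{j\in J_a}Y_j^2-|\xi|^2\Big|\le L^{-1/8}\label{eq:g2}
\end{gather}
fails. We claim that $\mathcal E_a$ has measure $O(L^{-A})$ for every $A$. Fix a large integer $k$.

By \eqref{eq:v}, the primes $p\le a^{1/(2k)}$ outside our blocks have $\sum1/p\ll L^{3/4}$. Apply the mean value theorem for Dirichlet polynomials to the $k$th power of $\sum p^{-1/2-\ii ah}$, taken over these primes. It shows that this sum has $2k$th moment $O(L^{3k/4})$. Together with Theorem~\ref{thm:selberg}, this shows that \eqref{eq:g1} fails on a set of measure $O(L^{-k/20})$.

Next consider the $2k$th absolute moments of $P_j$ and of $\sum Y_j^2-|\xi|^2$. Each is the integral of a sum $\sum b(\rho)\rho^{-\ii ah}$ in which all $H(\rho)$, and also $\sum|b(\rho)|$, are $a^{o(1)}$. By \eqref{eq:spacing} the integral is $b(1)+O(a^{-1/2})$. Moreover $b(1)$ is the moment obtained on replacing the $p^{-\ii ah}$ by independent uniform variables on the unit circle.

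In that model $\E|P_j|^{2k}\le k!\,v_j^k\ll L^{k/2}$. The variables $Y_j^2-\E Y_j^2$ are independent and centred, there are at most $L^{1/2}$ of them, and their $2k$-norms are $O(L^{-1/2})$. By the Marcinkiewicz--Zygmund inequality their sum has $2k$-norm $O(L^{-1/4})$. Also $\sum\E Y_j^2=|\xi|^2+O(L^{-1/4})$ by \eqref{eq:v}. So the two inequalities in \eqref{eq:g2} fail on sets of measure $O(L^{1/2-k/6})$ and $O(L^{-k/4})$. This proves the claim.

Outside $\mathcal E_a$ we have $\max|Y_j|\ll L^{-1/6}$ and $\sum|Y_j|^3\ll L^{-1/6}$. Multiplying the identities
\[
1+\ii Y_j=\exp\big(\ii Y_j+\tfrac12Y_j^2+O(|Y_j|^3)\big)
\]
and using \eqref{eq:g1} and \eqref{eq:g2}, we obtain
\[
e^{-|\xi|^2/2}U_a(h)=e^{\ii\Re(\bar\xi Z(a,h))}+O(L^{-1/10}).
\]
We may therefore take $E_a=(1+|U_a|)\mathbf 1_{\mathcal E_a}$. Then \eqref{eq:E} follows from \eqref{eq:L2} and the Cauchy--Schwarz inequality.
\end{proof}

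The next lemma is uniform in the ratio of the two heights.

\begin{lem}\label{lem:cov}
If $a$ is large and $b>a$, then
\[
\int(U_a-1)\overline{(U_b-1)}\,w\,\dd h\ll(b-a)^{-2}+(\log a)^{-10}.
\]
\end{lem}

\begin{proof}
The integral equals
\begin{equation}\label{eq:expand}
\sum_{\rho\in\mathcal R_a}\sum_{\rho'\in\mathcal R_b}c_a(\rho)\overline{c_b(\rho')}\;\hat w(a\log\rho-b\log\rho').
\end{equation}
We use \eqref{eq:shape} for both $a$ and $b$, with $\kappa=1/1000$. All the primes that occur lie between $y=\exp\exp\sqrt{\log\log a}$ and $b^\kappa$, and $|\log\rho|,|\log\rho'|\ge1$.

\subsection{The diagonal terms}
If $\rho=\rho'$, the factor $\hat w$ is $O((b-a)^{-2})$. By \eqref{eq:coef} and the Cauchy--Schwarz inequality, these terms contribute $O((b-a)^{-2})$.

\subsection{The off-diagonal terms}
There are at most $b^{5\kappa}$ terms in \eqref{eq:expand}. Those with $|a\log\rho-b\log\rho'|>b^{1/2}$ therefore contribute $O(b^{-1+5\kappa})$. Put $\theta=a/b<1$. It remains to bound the sum of $(H(\rho)H(\rho'))^{-1/2}$ over the pairs with
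\begin{equation}\label{eq:near}
\rho\ne\rho',\qquad|\theta\log\rho-\log\rho'|\le b^{-1/2}.
\end{equation}
The two logarithms have the same sign, and by symmetry we may assume that both are positive. Write $\rho=pr$ and $\rho'=qr'$, where $p$ and $q$ are the largest primes. Then \eqref{eq:shape} and \eqref{eq:near} give
\[
\theta\ge\frac1{\log b},\qquad q\le p^{1+3\kappa}.
\]

\emph{Pairs with $p\ge q^{11/10}$.} A given $\rho'$ has at most one partner $\rho$. Indeed two partners would have logarithms within $2b^{-1/2}\log b$ of each other, contrary to \eqref{eq:spacing}. For each $q$ there are at most $q^{2\kappa}$ choices of $r'$. These pairs thus contribute at most
\[
\sum_{q\ge y}q^{2\kappa}q^{-1/2}q^{-11/20}\ll y^{-1/25}.
\]

\emph{Pairs with $p<q^{11/10}$.} If such a pair exists, then $\theta\ge\frac12$. Restrict $p$ to a range $[X,2X)$ with $y\le X\le b^{\kappa}$, and fix $r$ and $r'$, for which there are $O(X^{5\kappa})$ choices. Suppose that \eqref{eq:near} has a solution $(p,q)$. Since $b^{-1/2}\le X^{-500}$, we get from \eqref{eq:spacing} that
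\[
(1-\theta)\log\rho\ge|\log\rho-\log\rho'|-b^{-1/2}\ge X^{-3},
\]
and so $1-\theta\ge X^{-4}$. Every solution satisfies
\[
|q-g(p)|\le X^{-100},\qquad g(x)=(xr)^\theta/r' .
\]
In particular $p$ determines $q$, and $g\ge1$ on $[X,2X]$. On this interval
\[
-g''(x)=\theta(1-\theta)\frac{g(x)}{x^2}\gg X^{-6}.
\]
The second divided difference of any three solutions equals $\frac12g''(x)+O(X^{-100})$ for some $x\in[X,2X]$, so it is negative. The solutions, ordered by $p$, are therefore the vertices of a strictly concave polygonal line.

The edges of this line are distinct integer vectors, and its length is $O(X^{1+3\kappa})$. Any $m$ distinct non-zero vectors of $\mathbb Z^2$ have total length $\gg m^{3/2}$. Hence there are $O(X^{2/3+2\kappa})$ solutions. Each has weight at most $(pq)^{-1/2}\le X^{-1/2-5/11}$, so the range $[X,2X)$ contributes
\[
\ll X^{2/3+7\kappa-1/2-5/11}\le X^{-1/4}.
\]
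The sum over $X=y,2y,4y,\dots$ is $O(y^{-1/4})$. Since $y^{-1/25}\ll(\log a)^{-10}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:approx} it is enough to show that
\[
V_N=\frac1N\sum_{n\le N}(U_{a_n}-1)
\]
tends to zero almost everywhere on $[1,2]$. Expand $\int|V_N|^2w\,\dd h$ as a sum over pairs $(m,n)$. If $m=n$ or $\min(m,n)\le\sqrt N$, use \eqref{eq:L2}. Otherwise use Lemma~\ref{lem:cov} and $|a_m-a_n|\gg|m-n|$. This gives
\[
\int_1^2|V_N|^2\,\dd h\ll(\log N)^{-10}.
\]
Let $N_k=\lfloor\exp(k^{1/4})\rfloor$. Then $\sum_k|V_{N_k}|^2$ is integrable, so $V_{N_k}\to0$ almost everywhere. Since $N_{k+1}-N_k\ll k^{-3/4}N_k$, we also have by \eqref{eq:L2}
\[
\sum_k\int_1^2\bigg(\frac1{N_k}\sum_{N_k<n\le N_{k+1}}|U_{a_n}-1|\bigg)^2\dd h\ll\sum_kk^{-3/2}<\infty .
\]
So the terms between consecutive $N_k$ are negligible almost everywhere, and $V_N\to0$.
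\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}

In case (i), the bound \eqref{eq:E} with $A=2/\varepsilon$ gives $\int_1^2\overline E_N\,\dd h\ll(\log N)^{-2}$. Thus $\overline E_N\to0$ almost everywhere along the powers of $2$, and hence along all integers, because $E_a\ge0$. Proposition~\ref{prop:main}, Fubini's theorem and Lemma~\ref{lem:cf} complete the proof.

In cases (ii) and (iii) we have $a_{2N}\ll a_N$ and $\log a_N\asymp\log N$. For $N<N'\le2N$ put
\[
m(\tau)=\frac1N\sum_{N<n\le N'}\Big(\frac{a_n}{a_N}\Big)^{\ii\tau},\qquad
\Delta=\frac1{a_N(\log N)^3}.
\]

\begin{lem}\label{lem:expsum}
For all real $\tau$,
\[
m(\tau)\ll\frac1{1+|\tau|}+\eta\,(1+\Delta|\tau|),
\]
where $\eta=1/\log N$ in case (ii) and $\eta=N^{-1/2}(\log N)^{3/2}$ in case (iii).
\end{lem}

\begin{proof}
In case (ii) the bound is trivial unless $|\tau|\le a_N(\log N)^4$.

For polynomials and powers, the $j$th derivative of the phase has size $\asymp|\tau|N^{-j}$ when $N$ is large. The Kusmin--Landau inequality gives $m(\tau)\ll1/(1+|\tau|)$ for $|\tau|\le c_0N$, with a small constant $c_0$. For larger $|\tau|$, choose a bounded $j\ge2$ with $N^{-3/2}\le|\tau|N^{-j}\le N^{-1/2}$. Van der Corput's $j$th derivative test \cite[Theorem 5.13]{Tit} then gives $m(\tau)\ll N^{-\delta}$ for a fixed $\delta>0$.

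For primes we use the estimate
\[
\sum_{p\le x}p^{\ii\tau}=\int_2^x\frac{u^{\ii\tau}}{\log u}\,\dd u+O\big(xe^{-(\log x)^{1/4}}\big),\qquad|\tau|\le x^2,
\]
a standard consequence of the Vinogradov--Korobov zero-free region. The integral is handled by integration by parts.

In case (iii), the Kusmin--Landau inequality and the second derivative test give $m(\tau)\ll(1+|\tau|)^{-1}+|\tau|^{1/2}/N$ for all $\tau$. It remains to note that $|\tau|^{1/2}\le\Delta^{-1/2}(1+\Delta|\tau|)$.
\end{proof}

Let $f=f_0-\int f_0\,\dd\G$, where $f_0$ is real, Lipschitz and compactly supported. Fix $V$ with $2a_{2N}\le e^Va_N$ for all $N$, and set
\[
F(v)=f\big(Z(a_N,e^v)\big)\mathbf 1_{[0,V]}(v),\qquad
F^+(v)=\sup_{|v'-v|<\Delta}F(v').
\]
Selberg's central limit theorem holds on $[0,T]$ by dyadic summation, and hence on $[T,cT]$ for each fixed $c>1$. So $F\to0$ weakly in $L^2(\mathbb R)$ as $N\to\infty$.

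The same is true of $F^+$. To see this, let $t=a_Ne^v$. There are $O(\log N)$ ordinates of zeros in each unit interval. So, outside a set of $v$ of measure $O((\log N)^{-1/2})$, the point $t$ is at distance at least $(\log N)^{-3/2}$ from every ordinate. The partial fraction formula \cite[Theorem 9.6(A)]{Tit} then gives $\zeta'/\zeta\ll(\log N)^{5/2}$ within distance $O((\log N)^{-3})$ of $\frac12+\ii t$. Thus $F^+(v)-F(v)\ll(\log N)^{-1/2}$, unless $v$ is within $\Delta$ of $0$ or $V$. Hence $\|F^+-F\|_2\to0$.

Let $\phi$ be a smooth probability density supported in $(-1,1)$, and let $\phi_\Delta(v)=\Delta^{-1}\phi(v/\Delta)$. Then $F\le F^+*\phi_\Delta$ everywhere. Also $f(\lambda z)-f(z)\to0$ uniformly in $z$ as $\lambda\to1$. Therefore, uniformly for $0\le v\le\log2$,
\begin{equation}\label{eq:major}
\frac1N\sum_{N<n\le N'}f\big(Z(a_n,e^v)\big)
\le\frac1{2\pi}\int\widehat{F^+}(\tau)\,\hat\phi(\Delta\tau)\,m(\tau)\,e^{\ii\tau v}\,\dd\tau+o(1).
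\end{equation}

By Lemma~\ref{lem:expsum}, the range $|\tau|\le1/\eta$ contributes
\[
\ll\int\frac{|\widehat{F^+}(\tau)|}{1+|\tau|}\,\dd\tau .
\]
This tends to zero, because $\widehat{F^+}$ tends to zero pointwise and is bounded both uniformly and in $L^2$.

Let $S(v)$ be the contribution of $|\tau|>1/\eta$. By Lemma~\ref{lem:expsum}, the rapid decay of $\hat\phi$ and Plancherel's theorem,
\[
\int\big(|S|^2+\Delta^2|S'|^2\big)\,\dd v\ll\eta^2 .
\]
On an interval $I$ of length $\Delta$ we have $\sup_I|S|^2\le\frac2\Delta\int_I(|S|^2+\Delta^2|S'|^2)$. So, for fixed $\varepsilon>0$ and large $N$, the set of $v$ at which the left side of \eqref{eq:major} exceeds $\varepsilon$ is covered by $O(\eta^2/\Delta)$ intervals of length $\Delta$. The same holds for $-f$.

Fix an integer $l\ge1$ and apply this with $(N,N')=(N_k,N_{k+1})$, where $N_k=\lceil(1+1/l)^k\rceil$. In case (ii) the $k$th exceptional set has measure $O(k^{-2})$, so almost every $v$ lies in finitely many of them. In case (iii) it is covered by $O(k^6)$ intervals of length $O(1/N_k)$, so the $v$ lying in infinitely many of them form a set of Hausdorff dimension zero.

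Remove these sets for all $l$, all rational $\varepsilon$, and all $f_0$ in a countable family dense in $C_0(\C)$. For the remaining $h=e^v$, the sum of $f(Z(a_n,h))$ over $N_k<n\le N_{k+1}$ is $o(N_k)$. Hence
\[
\limsup_{N\to\infty}\Big|\int f\,\dd\mu_{N,h}\Big|\le\frac{\|f\|_\infty}{l}
\]
for every $l$, and $\mu_{N,h}\to\G$. \qed

\section{Proof of Theorem~\ref{thm:universal}}

Let $X$ be the completely multiplicative function whose values at the primes are independent and uniform on the unit circle, and let $\zeta(s,X)=\sum X(m)m^{-s}$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\zeta_y(s)$ and $\zeta_y(s,X)$ be the two series with the weight $\psi(m/y)$ inserted. Write $\|\cdot\|_K$ for the supremum norm on $K$.

We need two facts from Bagchi's proof of Voronin's theorem; see \cite{Bag} and \cite[Chapter 3]{Kow}. First, for $K$, $g$ and $\varepsilon$ as in the theorem, $\|\zeta(\cdot,X)-g\|_K<\varepsilon$ with positive probability. Second, for each compact set $K$ in the strip there is $c>0$ such that, for $y,T\ge1$,
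\begin{equation}\label{eq:bagchi}
\begin{gathered}
\frac1T\int_T^{2T}\|(\zeta-\zeta_y)(\cdot+\ii t)\|_K\,\dd t\ll y^{-c}+\frac yT,\\
\E\|\zeta(\cdot,X)-\zeta_y(\cdot,X)\|_K\ll y^{-c}.
\end{gathered}
\end{equation}
By the first fact and the portmanteau theorem, it suffices to prove the following for each closed rectangle $K$ in the strip with rational vertices. For almost every $h$, the empirical law of the functions $\zeta(\cdot+\ii ha_n)$, $n\le N$, tends in $C(K)$ to the law of $\zeta(\cdot,X)$.

For a positive rational $\rho\ne1$ let $W_N(\rho)=N^{-1}\sum_{n\le N}\rho^{-\ii ha_n}$. Since $(a_n)$ is separated,
\begin{equation}\label{eq:weyl}
\int|W_N(\rho)|^2\,w\,\dd h\ll\frac1N\Big(1+\frac1{|\log\rho|}\Big).
\end{equation}
So $W_N(\rho)\to0$ almost everywhere along the squares, and hence along all integers. By Weyl's criterion, for almost every $h$ and every $y$, the empirical law of $\zeta_y(\cdot+\ii ha_n)$ tends to the law of $\zeta_y(\cdot,X)$. In view of the second bound in \eqref{eq:bagchi}, it remains to show that for almost every $h$
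\begin{equation}\label{eq:tail}
\lim_{y\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\|(\zeta-\zeta_y)(\cdot+\ii ha_n)\|_K=0 .
\end{equation}

The terms are non-negative, so we may let $N$ run through the powers of $2$. Put $Y=N^{1/10}$. By \eqref{eq:bagchi} and \eqref{eq:weyl}, the quantities
\[
\frac1N\sum_{n\le N}\|(\zeta-\zeta_Y)(\cdot+\ii ha_n)\|_K
\qquad\text{and}\qquad
\sum_{\substack{m,m'\le2Y\\ m\ne m'}}|W_N(m/m')|
\]
have integrals over $[1,2]$ bounded by a negative power of $N$. Both therefore tend to zero almost everywhere.

For holomorphic $D$ we have $\|D\|_K^2\ll\iint_{K'}|D|^2$, where $K'$ is a slightly larger rectangle, contained in $\Re s\ge\sigma_0>\frac12$. Apply this to the shifts of $\zeta_Y-\zeta_y$, with $y\le Y$, and expand the square. This gives
\[
\frac1N\sum_{n\le N}\|(\zeta_Y-\zeta_y)(\cdot+\ii ha_n)\|_K^2
\ll\sum_{m>y}m^{-2\sigma_0}+\sum_{\substack{m,m'\le2Y\\ m\ne m'}}|W_N(m/m')| .
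\]
Now \eqref{eq:tail} follows from the Cauchy--Schwarz and triangle inequalities. \qed

\begin{thebibliography}{99}

\bibitem{And} J. Andersson, R. Garunk\v{s}tis, R. Ka\v{c}inskait\.{e}, K. Nakai, \L. Pa\'nkowski, A. Sourmelidis, R. Steuding, J. Steuding and S. Wananiyakul, \emph{Notes on universality in short intervals and exponential shifts}, Lith. Math. J. \textbf{64} (2024).

\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, thesis, Indian Statistical Institute, 1981.

\bibitem{Bou} P. Bourgade, \emph{Mesoscopic fluctuations of the zeta zeros}, Probab. Theory Related Fields \textbf{148} (2010).

\bibitem{HNY} C.P. Hughes, A. Nikeghbali and M. Yor, \emph{An arithmetic model for the total disorder process}, Probab. Theory Related Fields \textbf{141} (2008).

\bibitem{Jar} V. Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926).

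\bibitem{Kow} E. Kowalski, \emph{An Introduction to Probabilistic Number Theory}, Cambridge University Press, 2021.

\bibitem{LR} X. Li and M. Radziwi\l\l, \emph{The Riemann zeta function on vertical arithmetic progressions}, Int. Math. Res. Not. (2015).

\bibitem{Mar} J.M. Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. \textbf{21} (1970).

\bibitem{MN} G. Martin and N. Ng, \emph{Nonzero values of Dirichlet $L$-functions in vertical arithmetic progressions}, Int. J. Number Theory \textbf{9} (2013).

\bibitem{Nak} K. Nakai, \emph{On the value distribution of the Riemann zeta-function with general shifts}, arXiv:2607.20041.

\bibitem{Pan} \L. Pa\'nkowski, \emph{Joint universality for dependent $L$-functions}, Ramanujan J. \textbf{45} (2018).

\bibitem{Put} C.R. Putnam, \emph{On the non-periodicity of the zeros of the Riemann zeta-function}, Amer. J. Math. \textbf{76} (1954).

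\bibitem{Reich} A. Reich, \emph{Werteverteilung von Zetafunktionen}, Arch. Math. \textbf{34} (1980).

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947).

\bibitem{Sel46} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946).

\bibitem{Sel89} A. Selberg, \emph{Old and new conjectures and results about a class of Dirichlet series}, Proceedings of the Amalfi Conference on Analytic Number Theory (1989), Univ. Salerno, 1992.

\bibitem{Tit} E.C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Tsang} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, thesis, Princeton University, 1984.

\bibitem{Vor} S.M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975).

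\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916).

\end{thebibliography}

\end{document}
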